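# Categorical commutators and a Rennemo decomposition for stable pairs on local surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda constructed creation and annihilation functors on the Pandharipande–Thomas categories of a local surface, and computed their commutator on K-theory classes of perfect complexes. We lift his relation to exact triangles of functors on the whole categories, so that it holds for all classes. We then prove that the rational K-theory of these categories is a free module over two commuting creation operators, generated by the common kernel of two annihilation operators. Both results hold for every smooth projective surface and every nonzero effective curve class, including non-reduced classes.

## 1. Introduction

### 1.1. Setting

Let $S$ be a smooth complex projective surface with canonical bundle $\omega$. Let $X$ be the total space of $\omega$, and let $\beta\neq0$ be an effective curve class on $S$. Functors and fibre products are derived unless stated otherwise, and $t_0$ denotes classical truncation. Numbered references to [T] follow the arXiv version.

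Let $M_n$ be the derived stack of pairs $(F,s)$, where $F$ is a pure one-dimensional sheaf on $S$ of class $\beta$ with $\chi(F)=n$, and $s:\mathcal O_S\to F$ is arbitrary. Put $M=\coprod_n M_n$. On $M\times S$ we have the universal sheaf $\mathcal F$ and the complexes
$$\mathcal J=\operatorname{cone}(\mathcal O\to\mathcal F),\qquad \mathcal G=\mathcal F^\vee\otimes\omega[1],\qquad \kappa=\det\mathcal F\otimes\omega[1].$$
We write $p$ for any projection along $S$.

The stack $M_n$ is quasi-smooth. The moduli space $P_n(X,\beta)$ of stable pairs is open in the truncation of its $(-1)$-shifted cotangent stack. The *PT category* is
$$\mathcal D_n=D^b_{\rm coh}(U)/\mathcal C_U .$$
Here $U\subset M_n$ is a finite type open substack containing the image of $P_n(X,\beta)$, and $\mathcal C_U$ consists of the objects whose singular support misses $P_n(X,\beta)$. The quotient does not depend on $U$ [T, Definition 4.9 and the sentence after it].

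The Hecke stack $\mathfrak H$ classifies inclusions of pairs $F^-\subset F^+$ with quotient $L\otimes\mathcal O_x$, for a point $x\in S$ and a line $L$. It carries maps $\pi_\pm:\mathfrak H\to M$ and $x:\mathfrak H\to S$, and a line bundle $L$. Put $\varpi=(\pi_-,x)$. For $A,B\in D^b_{\rm coh}(S)$ and $k,l\in\mathbb Z$, Toda's functors are
$$\mu^+_{A,k}=\pi_{+*}\big(\pi_-^*(-)\otimes x^*A\otimes L^k\big),\qquad
\mu^-_{B,l}=\pi_{-*}\big(\pi_+^*(-)\otimes x^*B\otimes L^l\otimes\varpi^*\kappa\big).$$
They descend to functors $\mathcal D_n\to\mathcal D_{n\pm1}$ [T, Lemmas 5.3 and 5.9].

### 1.2. Previous results

Put $q=[\omega]$, and let $h^+(z)$ and $h^-(z)$ be the expansions at $\infty$ and $0$ of
$$h(z)=(1-z^{-1})\wedge^\bullet\big((q^{-1}-1)\mathcal F/z\big).$$
Define classes $c_m$ on $M\times S$ by
$$\sum_m c_mz^{-m}=q\,\frac{h^+(z)-h^-(z)}{q-1},$$
where $q$ is treated as an indeterminate during the division. Toda proved [T, Theorem 1.3] that
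$$[\mu^+_{A,k},\mu^-_{B,l}](\alpha)=\alpha\cdot p_*(A\cdot B\cdot c_{k+l})\tag{1}$$
**when $\alpha\in K_0(\mathcal D_n)$ is represented by a perfect complex**. Such classes only see the stable pairs lying on $S$ [T, Lemma 5.12]. His proof adapts Neguţ's [N1], and the restriction comes from the singularities of $M$.

Y. Zhao categorified the analogous commutator for smooth moduli spaces of stable sheaves [Z1]. For Nakajima quiver varieties, he identified the two relevant derived blow-ups with one smooth variety [Z2]. Diaconescu–Porta–Sala constructed categorical Hall algebra actions on stable pairs on surfaces [DPS]. Hecke functors on limit categories appear in [T2].

Toda's motivation was a theorem of Rennemo [R]. For an integral locally planar curve $\Sigma$, a Weyl algebra acts on $\bigoplus_n H_*(\Sigma^{[n]},\mathbb Q)$, which is therefore free over two creation operators. Kivinen extended the action to reduced curves [K]. Recent cohomological work includes L. Zhao's point-modification operators over the Chow variety [LZ], built from Toda's Hecke stack, and Hecke operators on BPS cohomology [DHKSV]. In K-theory, Toda's operators need not satisfy the Weyl relations [T, Example 6.10], and [T] gives no freeness statement.

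To my knowledge, neither (1) for arbitrary classes nor freeness of the K-theory of PT categories was previously known.

### 1.3. New results

Let $C$ be the relative cotangent complex of $\pi_+$. Define perfect complexes on $M\times S$ by
$$\mathcal P_{m,j}=\begin{cases}\kappa\otimes\varpi_*(L^m\otimes\operatorname{Sym}^jC),& m\ge1,\ 0\le j<m,\\[2pt]
\kappa\otimes\varpi_*\big(L^m\otimes(\operatorname{Sym}^jC\otimes\det C)^\vee\big)[1],& m\le0,\ 0\le j\le -m.\end{cases}$$
For fixed $A$ and $B$, write $\Theta(\mathcal P)$ for the functor $(-)\otimes p_*(A\otimes B\otimes\mathcal P)$.

**Theorem A.** *Let $m=k+l$. There is a natural transformation of endofunctors of $\mathcal D_n$*
$$\mu^+_{A,k}\mu^-_{B,l}\to\mu^-_{B,l}\mu^+_{A,k}\quad(m\ge1),\qquad\qquad \mu^-_{B,l}\mu^+_{A,k}\to\mu^+_{A,k}\mu^-_{B,l}\quad(m\le0),$$
*whose cone has a finite filtration with graded pieces $\Theta(\mathcal P_{m,j})$. For $m=1$ and $m=0$ this gives exact triangles*
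$$\mu^+_{A,k}\mu^-_{B,1-k}\to\mu^-_{B,1-k}\mu^+_{A,k}\to\Theta(\mathcal F)[1],$$
$$\mu^-_{B,-k}\mu^+_{A,k}\to\mu^+_{A,k}\mu^-_{B,-k}\to\Theta(\mathcal F^\vee\otimes\omega)[3].$$
*Relation (1) holds for every $\alpha\in K_0(\mathcal D_n)$. It also holds on every additive invariant of $\mathcal D_n$, such as higher K-theory or periodic cyclic homology.*

Put $V_n=K_0(\mathcal D_n)\otimes\mathbb Q$ and $V=\bigoplus_n V_n$. Fix an effective ample divisor $H\subset S$ and set
$$e_1=\mu^+_{\mathcal O_S,0},\qquad e_2=\mu^+_{\mathcal O_H,0},\qquad f_1=\mu^-_{\mathcal O_H,0},\qquad f_2=\mu^-_{\mathcal O_S,0}.$$

**Theorem B.** *The operators $e_1$ and $e_2$ commute. If $W=\ker f_1\cap\ker f_2\subset V$, then the action map*
$$\mathbb Q[e_1,e_2]\otimes W\longrightarrow V$$
*is an isomorphism. In particular, $V_n\cong\bigoplus_{j\ge0}W_{n-j}^{\oplus(j+1)}$, and $e_1,e_2$ extend to an action of the Weyl algebra of $\mathbb A^2$.*

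When the $V_n$ are finite-dimensional, this gives $\sum_n\dim V_n\,t^n=(1-t)^{-2}\sum_n\dim W_n\,t^n$, which has the denominator of the Macdonald formula. We do not compute $W$.

The strategy of comparing the two compositions on a common blow-up is Y. Zhao's, building on Neguţ's quadruple space [N2]. There are two new ingredients. The first is a description of both blow-ups by double covers, which needs no smoothness (§3). The second is the finiteness of a dimension filtration on $V_n$, although $M_n$ has positive-dimensional stabilizers (§6).

## 2. Preliminaries

### 2.1. Cited results

A map of connective complexes is called surjective if it is surjective on $H^0$. Negative symmetric powers are zero.

**Projectivization** [J, Theorems 4.27 and 5.6]. Let $\mathcal E$ be perfect, of Tor-amplitude $[-1,0]$ and rank $r$. The stack $\mathbb P(\mathcal E)$ classifies surjections from $\mathcal E$ to line bundles. Its projection $\pi$ is proper, with cotangent complex $\operatorname{fib}(\mathcal E(-1)\to\mathcal O)$. There are triangles
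$$\operatorname{Sym}^j\mathcal E\to\pi_*\mathcal O(j)\to(\operatorname{Sym}^{-j-r}\mathcal E\otimes\det\mathcal E)^\vee[1-r].\tag{2}$$

**Derived blow-ups** [HKR, Theorem A and Corollary B]. A virtual Cartier divisor $D\subset T$ is the derived zero locus of a section $\epsilon$ of a line bundle $\mathcal O(D)$. Let $\delta:\Delta\to Z$ be a closed immersion. Consider the stack classifying a map $T\to Z$, a virtual Cartier divisor $D\subset T$, and a lift of $D\to Z$ to $\Delta$. The derived blow-up $\rho:\operatorname{Bl}_\Delta Z\to Z$ is an open substack of it.

A geometric point lies in the blow-up if either $D$ is empty and the point is outside $\Delta$, or $D$ is nonempty and the induced normal vector is nonzero. Equivalently, the excluded geometric points are those induced by a lift of all of $T$ to $\Delta$.

**Pushforward from a blow-up** [Z3, Generalized vanishing theorem I]. Suppose $\Delta$ and $Z$ are quasi-smooth over a common base, and let $N$ be the conormal complex of $\delta$, of rank $c$. There are objects $\mathcal R_j$ on $Z$, equal to $\mathcal O_Z$ for $j\le0$, with triangles
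$$\mathcal R_{j+1}\to\mathcal R_j\to\delta_*\operatorname{Sym}^jN.\tag{3}$$
There are maps $\mathcal R_j\to\rho_*\mathcal O(-jD)$ whose cones $\mathcal K_j$ vanish for $j>-c$ and fit into triangles
$$\mathcal K_{j+1}\to\mathcal K_j\to\delta_*(\operatorname{Sym}^{-j-c}N\otimes\det N)^\vee[1-c].\tag{4}$$

### 2.2. Modifications of pairs

By purity, $\mathcal F$, $\mathcal J$ and $\mathcal G$ have Tor-amplitude $[-1,0]$. Their ranks are $0$, $-1$ and $0$.

For $x:T\to S$ and a line bundle $L$ on $T$, put $Q(x,L)=(\mathrm{id},x)_*L$. For a perfect complex $R$ on $T\times S$, put $R^\dagger=R^\vee\otimes\omega[2]$. Then $Q(x,L)^\dagger=Q(x,L^{-1})$.

**Lemma 2.1.** *Let $R$ be a $T$-family of zero-dimensional sheaves. The following data are naturally equivalent:*

*(a) a pair $(F^-,s)\in M(T)$ and a fibre sequence $F^-\to F^+\to R$ with $F^+$ fibrewise pure;*

*(b) a pair $(F^+,s)\in M(T)$ and a surjection $\mathcal J(F^+)\to R$;*

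*(c) a pair $(F^-,s)\in M(T)$ and a surjection $\mathcal G(F^-)\to R^\dagger$.*

*Proof.* A map $\mathcal J(F^+)\to R$ is a map $F^+\to R$ together with a lift of $s$ to its fibre $F^-$. That fibre is a family of sheaves exactly when the map is surjective, and it is then fibrewise pure. So (a) is equivalent to (b).

An extension is a map $R\to F^-[1]$, or dually a map $\mathcal G(F^-)\to R^\dagger$. On a geometric fibre, the cokernel of the dual map is $\mathcal Ext^2(F^+,\omega)$. This vanishes exactly when $F^+$ has no zero-dimensional subsheaf. So (a) is equivalent to (c). ∎

Taking $R=Q(x,L)$ recovers [T, Lemmas 5.6 and 5.7]:

- via $(\pi_+,x)$, we have $\mathfrak H=\mathbb P(\mathcal J)$ with $\mathcal O(1)=L$;
- via $\varpi$, we have $\mathfrak H=\mathbb P(\mathcal G)$ with $\mathcal O(1)=L^{-1}$.

Thus $\pi_+$ and $\pi_-$ are representable, proper and quasi-smooth, of relative virtual dimensions $0$ and $1$.

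The structure sheaf of the diagonal of $S\times S$ has rank zero and trivial determinant. Hence $\det Q(x,L)$ is trivial, and
$$\det F^+\simeq\det F^-\quad\text{on }\mathfrak H\times S.\tag{5}$$

## 3. The two blow-ups coincide

For a virtual Cartier divisor $D\subset T$, put $T_D=T\sqcup_DT$. This is the locus $t(t-\epsilon)=0$ in the total space of $\mathcal O(D)$. The projection $\nu:T_D\to T$ is finite flat of degree two, with sections $\sigma_1,\sigma_2$. Its dualizing complex is $\nu^*\mathcal O(D)$. For $\{i,j\}=\{1,2\}$ there is a fibre sequence
$$\sigma_{j*}\mathcal O(-D)\to\mathcal O_{T_D}\to\sigma_{i*}\mathcal O,\tag{6}$$
whose first map is the counit $\sigma_{j*}\sigma_j^!\mathcal O\to\mathcal O$. These facts are elementary in the universal case $T=[\mathbb A^1/\mathbb G_m]$, where $T_D$ is a node. They follow in general by base change.

**Lemma 3.1.** *Let $\mathcal E$ be perfect of Tor-amplitude $[-1,0]$ on $M\times S$, and put $P=\mathbb P(\mathcal E)$. A $T$-point of the derived blow-up of the diagonal in $P\times_MP$ consists of:*

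- *a map $T\to M$ and a virtual Cartier divisor $D\subset T$;*
- *a map $\tilde x:T_D\to S$ and a line bundle $\tilde L$ on $T_D$;*
- *a surjection $\phi:\mathcal E_T\to(\nu,\tilde x)_*\tilde L$ on $T\times S$.*

*The two maps to $P$ are given by restriction to $\sigma_1$ and $\sigma_2$.*

*Proof.* Fix $T\to M$ and $D$. A point of $P\times_MP$ with a lift to the diagonal over $D$ is a pair of sections of $P_T\to T$ with an identification over $D$. This is the same as a $T$-morphism $u:T_D\to P_T$. Indeed, the assertion is local on $T$ and clear away from $D$. Near a point of $D$, both sections land in one affine open, and we use $\mathcal O_{T_D}=\mathcal O_T\times_{\mathcal O_D}\mathcal O_T$.

By adjunction, $u$ is a triple $(\tilde x,\tilde L,\phi)$ such that the adjoint $\phi^\sharp:(\nu,\tilde x)^*\mathcal E_T\to\tilde L$ is surjective. Surjectivity of $\phi$ implies surjectivity of $\phi^\sharp$.

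It remains to compare two open conditions at a geometric point $T=\operatorname{Spec}\Bbbk$, where $T_D$ is a classical scheme of length two. By §2.1, the point is outside the blow-up exactly when $u$ factors through $\nu$. In that case the image of $\phi$ has length one, so $\phi$ is not surjective.

Conversely, suppose $\phi^\sharp$ is surjective and $\phi$ is not. Then the image of $\phi$ is a skyscraper sheaf $\Bbbk_x$, whose underived pullback to $T_D$ surjects onto $\tilde L$. So $\tilde x$ factors through the reduced point $x$, and $\phi^\sharp$ is pulled back from $\mathcal E_T|_x\to\Bbbk$. Hence $u$ factors through $\nu$. ∎

Let $Z_\pm=\mathfrak H\times_{\pi_\pm,M,\pi_\pm}\mathfrak H$. We label their points as follows:
$$Z_+:\quad F\subset F^+\supset F',\qquad F^+/F=Q(x_1,L_1),\quad F^+/F'=Q(x_2,L_2);$$
$$Z_-:\quad F\supset F^-\subset F',\qquad F'/F^-=Q(x_1,L_1'),\quad F/F^-=Q(x_2,L_2').$$
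Both map to $M^2\times S^2$ by $(F,F',x_1,x_2)$.

**Proposition 3.2.** *There is a derived stack $Y$ over $M^2\times S^2$, with a virtual Cartier divisor $D$ and maps $\rho_\pm:Y\to Z_\pm$ over $M^2\times S^2$, with the following properties. Each $\rho_\pm$ is the derived blow-up of the diagonal, with exceptional divisor $D$. For $i=1,2$,*
$$\rho_-^*L_i'\simeq(\rho_+^*L_i)(-D).$$

*Proof.* Let $Y(T)$ classify $(D,\tilde x,\tilde L)$ together with datum (a) of Lemma 2.1 for $R=(\nu,\tilde x)_*\tilde L$. Put $x_i=\tilde x\sigma_i$, $L_i=\sigma_i^*\tilde L$ and $Q_i=Q(x_i,L_i)$. By (6) we have fibre sequences
$$Q_2(-D)\to R\to Q_1,\qquad Q_1(-D)\to R\to Q_2.\tag{7}$$

Description (b), together with Lemma 3.1 for $\mathcal J$, identifies $Y$ with the blow-up of $Z_+$. The resulting sheaves are
$$F=\operatorname{fib}(F^+\to Q_1),\qquad F'=\operatorname{fib}(F^+\to Q_2),$$
with sections induced from $F^-$.

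Duality for $\nu$ gives $R^\dagger=(\nu,\tilde x)_*\big(\tilde L^{-1}(D)\big)$, and $\tilde L\mapsto\tilde L^{-1}(D)$ is an involution on line bundles. So description (c), together with Lemma 3.1 for $\mathcal G$, identifies $Y$ with the blow-up of $Z_-$, with the same divisor $D$.

The restriction map of $R^\dagger$ to $\sigma_i$ is dual to the map $Q_i(-D)\to R$ in (7). Therefore the two extensions of $F^-$ that define $\rho_-$ are
$$F^+\times_RQ_2(-D)\qquad\text{and}\qquad F^+\times_RQ_1(-D),$$
again with sections induced from $F^-$. By (7), these are $F$ and $F'$. Their quotients by $F^-$ are $Q_2(-D)$ and $Q_1(-D)$, which gives the formula for $L_i'$. ∎

## 4. Proof of Theorem A

### 4.1. The filtration

Let $a,b:Z_\pm\to M$ record $F$ and $F'$. For a quasi-coherent complex $\mathcal K$ on $Z_\pm$, put
$$\Phi_\pm(\mathcal K)=b_*\big(a^*(-)\otimes x_1^*A\otimes x_2^*B\otimes(a,x_2)^*\kappa\otimes\mathcal K\big).$$
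This is an endofunctor of $\operatorname{QCoh}(M_n)$, and it is exact in $\mathcal K$. Base change and (5) give
$$\mu^-_{B,l}\mu^+_{A,k}\simeq\Phi_+(L_1^kL_2^l),\qquad \mu^+_{A,k}\mu^-_{B,l}\simeq\Phi_-(L_1'^{\,k}L_2'^{\,l}).$$

The conormal complex of the diagonal in $Z_\pm$ is the cotangent complex of $\pi_\pm$. For $Z_-$ it has rank $1$, so $\rho_{-*}\mathcal O_Y=\mathcal O_{Z_-}$ by §2.1. Proposition 3.2 and the projection formula now give
$$\mu^+_{A,k}\mu^-_{B,l}\simeq\Phi_+\big(L_1^kL_2^l\otimes\rho_{+*}\mathcal O(-mD)\big).$$

For the diagonal $\delta:\mathfrak H\to Z_+$, the conormal complex is $C$, of rank $0$. There are two cases.

- If $m\ge1$, then $\rho_{+*}\mathcal O(-mD)=\mathcal R_m$. By (3), the cone of $\mathcal R_m\to\mathcal O$ is filtered by the objects $\delta_*\operatorname{Sym}^jC$ for $0\le j<m$.
- If $m\le0$, the cone of $\mathcal O\to\rho_{+*}\mathcal O(-mD)$ is $\mathcal K_m$. By (4), it is filtered by the objects $\delta_*(\operatorname{Sym}^jC\otimes\det C)^\vee[1]$ for $0\le j\le-m$.

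On the diagonal we have $a=b=\pi_-$, $x_1=x_2=x$ and $L_1=L_2=L$. So for any perfect complex $\mathcal N$ on $\mathfrak H$, the projection formula gives
$$\Phi_+(L_1^kL_2^l\otimes\delta_*\mathcal N)\simeq\Theta\big(\kappa\otimes\varpi_*(L^m\otimes\mathcal N)\big).$$
The pushforward is perfect because $\varpi$ is proper and quasi-smooth. This produces the transformations and their filtrations on $\operatorname{QCoh}(M_n)$.

To descend them, let $U\subset M_n$ be a finite type open substack as in §1.1. Since $b$ is proper, $a(b^{-1}U)$ lies in a finite type open $U'\supset U$. The construction therefore gives functors $\operatorname{QCoh}(U')\to\operatorname{QCoh}(U)$. Every term is obtained by finitely many cones and shifts from the two compositions and from functors $\Theta(\mathcal P)$ with $\mathcal P$ perfect. These preserve bounded coherent complexes and send $\mathcal C_{U'}$ into $\mathcal C_U$. Hence the whole diagram descends to $\mathcal D_n$.

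### 4.2. The graded pieces

Pull complexes back from $M\times S$ to $\mathfrak H$ along $\varpi$. Restricting $\mathcal J(F^-)\to\mathcal J(F^+)\to Q(x,L)$ to the graph of $x$ gives
$$[\mathcal J(F^+)_x]=\mathcal J+L(1-\Omega_S+q).$$
The Euler sequence of $\mathbb P(\mathcal J)$ gives $[C]=\Omega_S+L^{-1}[\mathcal J(F^+)_x]-1$. Hence
$$[C]=L^{-1}\mathcal J+q,\qquad \det C\simeq\det\mathcal F\otimes L\otimes\omega.\tag{8}$$
Since $\mathcal G$ has rank $0$ and determinant $\det\mathcal F$, formula (2) gives, for $r\ge1$,
$$\varpi_*L^{-r}=\operatorname{Sym}^r\mathcal G,\qquad \varpi_*L^r=(\operatorname{Sym}^r\mathcal G\otimes\det\mathcal F)^\vee[1].\tag{9}$$
It follows that $\mathcal P_{1,0}=\mathcal F[1]$ and $\mathcal P_{0,0}=\varpi_*L^{-1}[2]=\mathcal F^\vee\otimes\omega[3]$. This proves the two displayed triangles.

Write $\mathsf S^r$ for the symmetric power operations in K-theory, and put $[r]_q=1+q+\dots+q^{r-1}$. By (8),
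$$\sum_{j=0}^{m-1}L^m\,\mathsf S^jC=\sum_{r=1}^{m}[r]_q\,L^r\,\mathsf S^{m-r}\mathcal J\qquad(m\ge1),$$
$$\sum_{j=0}^{-m}L^{m-1}\,\mathsf S^jC^\vee=\sum_{r=1}^{1-m}[r]_{q^{-1}}\,L^{-r}\,\mathsf S^{1-m-r}\mathcal J^\vee\qquad(m\le0).$$
Applying (9), we obtain
$$-\sum_j[\mathcal P_{m,j}]=-\sum_{r=1}^{m}q^{1-r}[r]_q\,\mathsf S^r(-\mathcal F)\,\mathsf S^{m-r}\mathcal J\qquad(m\ge1),\tag{10}$$
$$\sum_j[\mathcal P_{m,j}]=q\sum_{r=1}^{1-m}[r]_q\,\mathsf S^r(-\mathcal F^\vee)\,\mathsf S^{1-m-r}\mathcal J^\vee\qquad(m\le0).\tag{11}$$

On the other hand, $[\mathcal J]=\mathcal F-1$, and $(q^{-1}-1)\mathcal F$ has rank zero and trivial determinant. So the two expansions of $h$ are
$$h^+=\sum_{r,s\ge0}z^{-r-s}q^{-r}\,\mathsf S^r(-\mathcal F)\,\mathsf S^s\mathcal J,\qquad
h^-=-\sum_{r,s\ge0}z^{r+s-1}q^{r}\,\mathsf S^r(-\mathcal F^\vee)\,\mathsf S^s\mathcal J^\vee.$$
Both equal $1-z^{-1}$ at $q=1$. Subtract this value from each, take the difference, and multiply by $q/(q-1)$. This shows that (10) and (11) equal $c_m$.

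An additive invariant sends a triangle of exact functors to a sum of maps. So (1) holds on every additive invariant, and in particular on all of $K_0(\mathcal D_n)$. ∎

In particular, $c_1=\mathcal F$ and $c_0=-q\mathcal F^\vee$. The sign of $c_0$ is the one implied by [T, Theorem 1.3]; Corollary 6.9 there prints the opposite sign.

## 5. Operators of the same sign

For smooth moduli spaces of sheaves, relations of the following kind are due to Neguţ [N2].

**Proposition 5.1.** *For either sign, $\mu^\pm_{A,k}\mu^\pm_{B,k}\simeq\mu^\pm_{B,k}\mu^\pm_{A,k}$.*

*Proof.* Let $\mathfrak C$ be the derived stack of length two sheaves on $S$. Let $\widetilde{\mathfrak C}$ classify $(x_1,L_1)$, $(x_2,L_2)$ and an extension $Q_1\to R\to Q_2$, where $Q_i=Q(x_i,L_i)$. It is the total space of $p_*\mathcal Hom(Q_2,Q_1)[1]$ over $(S\times B\mathbb G_m)^2$.

This complex vanishes off the diagonal. Near the diagonal, it is the Koszul complex on local equations $u_1,u_2$ of the diagonal, placed in degrees $-1,0,1$. There $\widetilde{\mathfrak C}$ has smooth charts
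$$\{u_1v_2-u_2v_1=0\}\subset S^2\times\mathbb A^2.$$
So $\widetilde{\mathfrak C}$ is classical and has rational singularities, and the locus $x_1\ne x_2$ is dense and smooth.

Consider the maps $g=(R,x_1,x_2)$ and $g'=(R,x_2,x_1)$ from $\widetilde{\mathfrak C}$ to $t_0\mathfrak C\times S^2$. They are proper and representable, because $\widetilde{\mathfrak C}$ is the relative Quot scheme of length one quotients over $t_0\mathfrak C$. Where $x_1\neq x_2$ we have $R=Q_1\oplus Q_2$, and exchanging the summands is an involution $\iota$ with $g'=g\iota$.

Take the closure of the graph of $\iota$ in the classical fibre product of $g$ and $g'$, and resolve it by functorial resolution of singularities. Both projections from this resolution to $\widetilde{\mathfrak C}$ are proper, representable and birational. Since the singularities are rational, both push $\mathcal O$ forward to $\mathcal O$. Hence $g_*\mathcal O\simeq g'_*\mathcal O$, and this remains true after pushing forward to $\mathfrak C\times S^2$.

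Let $\mathfrak H^{(2)}$ classify datum (a) of Lemma 2.1 with $R\in\mathfrak C$. The stack of two successive Hecke modifications is $\mathfrak H^{(2)}\times_{\mathfrak C}\widetilde{\mathfrak C}$, and $L_1L_2=\det p_*R$ on it. By base change, the composition of two creation functors is the transform through $\mathfrak H^{(2)}\times S^2$ whose kernel is the pullback of
$$g_*\mathcal O\otimes(\det p_*R)^k\otimes(A\boxtimes B).$$
For two annihilation functors, the kernel has the additional factor $\kappa_{x_1}\otimes\kappa_{x_2}$, which is symmetric by (5). In both cases, exchanging $A$ and $B$ amounts to replacing $g$ by $g'$. The resulting isomorphism descends to the PT categories as in §4.1. ∎

## 6. A finite filtration on $V_n$

### 6.1. The dimension filtration

Stacks in this subsection are finite type quotient stacks. Write $G(\mathcal X)=K_0(D^b_{\rm coh}(\mathcal X))\otimes\mathbb Q$, so that $G(\mathcal X)=G(t_0\mathcal X)$. Call a morphism of classical stacks *projective* if it is a composite of closed immersions and classical projectivizations of coherent sheaves.

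Define $\mathrm{Fil}_iG(\mathcal X)$ to be the span of the classes
$$f_*\big((1-\ell_1)\cdots(1-\ell_k)\,\alpha\big),$$
where $f:\mathcal Y\to t_0\mathcal X$ is projective, the $\ell_j$ are line bundles on $\mathcal Y$, $\alpha\in G(\mathcal Y)$, and $\dim\mathcal Y-k\le i$. By dévissage we may take $\mathcal Y$ integral. We say that a map has *degree $r$* if it sends $\mathrm{Fil}_i$ into $\mathrm{Fil}_{i+r}$ for all $i$.

**Lemma 6.1.**

1. *Projective pushforward has degree $0$. Smooth pullback of relative dimension $r$ has degree $r$.*
2. *If $\xi$ is a difference of vector bundles and has rank zero, then multiplication by $\xi$ has degree $-1$, and multiplication by $\xi-(\det\xi-1)$ has degree $-2$.*
3. *Pullback to the derived zero locus of a section of a rank $r$ bundle has degree $-r$.*
4. *Restriction to an open substack is surjective on each $\mathrm{Fil}_i$.*
5. *If $\mathcal X$ is a scheme, then $\mathrm{Fil}_{-1}=0$.*

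*Proof.* Part 1 follows from the definition and base change.

For a $\mathbb P^r$-bundle $\pi$ we have $\alpha=\pi_*\big((1-\mathcal O(-1))^r\pi^*\alpha\big)$. So $\alpha\in\mathrm{Fil}_i$ if and only if $\pi^*\alpha\in\mathrm{Fil}_{i+r}$. In parts 2 and 3 we may therefore assume that the bundles have full flags. Part 2 then follows from the identity
$$\ell\ell'-1=(\ell-1)+(\ell'-1)+(\ell-1)(\ell'-1).$$

Part 3 reduces to a section of a line bundle $\ell$, and by base change we may work on an integral $\mathcal Y$. If the section is nonzero, its zero locus has smaller dimension. If it is zero, the pullback is multiplication by $1-\ell^{-1}$.

For part 4, coherent sheaves extend from open substacks, and closed substacks have closures. So an integral projective $\mathcal Y$ over the open substack extends to an integral projective $\overline{\mathcal Y}$ over $t_0\mathcal X$, of the same dimension. Extend each $\ell_j$ to a coherent sheaf $\bar\ell_j$, and replace $\overline{\mathcal Y}$ by the closure of $\mathcal Y$ in the fibre product of the $\mathbb P(\bar\ell_j)$. Then each $\ell_j$ extends to a line bundle, and $\alpha$ extends as well.

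For part 5, multiplication by $1-\ell$ on a scheme lowers the filtration by dimension of support. ∎

For $U\subset M_n$ as in §1.1, the map $G(U)\to V_n$ is surjective. Let $\mathrm{Fil}_iV_n$ be the image of $\mathrm{Fil}_iG(U)$. By part 4 it does not depend on $U$, and it equals $V_n$ for $i\ge\dim t_0U$.

The filtration on $G(U)$ need not terminate. We will show that the filtration on $V_n$ does.

### 6.2. Classes that vanish in $V_n$

Fix a class $v''$ of one-dimensional sheaves with nonzero curve class. Let $\mathfrak E$ be the derived stack of extensions $F'\to F\to F''$ with a section of $F'$, such that $[F'']=v''$ and the induced pair $(F,s)$ lies in $U$. There is a proper map $\tau:\mathfrak E\to U$ [T, Lemma 4.4]. There is also a quasi-smooth map $\eta:\mathfrak E\to\mathfrak B$ to a finite type open substack of the stack of all $((F',s),F'')$.

**Lemma 6.2.** *There is a vector bundle $K$ on $t_0\mathfrak E$ with the following properties.*

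1. *The subspace $\tau_*\big(\lambda_{-1}(K^\vee)\,G(\mathfrak E)\big)$ maps to zero in $V_n$.*
2. *Suppose an automorphism of a point of $\mathfrak E$ is the identity on $F'$, and is semisimple without eigenvalue $1$ on $F''$. Then it has no eigenvalue $1$ on the fibre of $K$.*

*Proof.* We first show that $\tau_*\eta^*$ takes values in $\mathcal C_U$. Points of the shifted cotangent stack of $U$ are rank one objects $E$ of Toda's abelian category $\mathcal A_X$, whose objects have cohomology only in degrees $0$ and $1$ [T, Theorem 4.5]. By [T, Proposition 2.4, Lemma 2.5 and Proposition 4.7], every point $E$ in the singular support of an object $\tau_*\eta^*(-)$ has a quotient $E''[-1]$ in $\mathcal A_X$, where $E''$ is a sheaf on $X$ whose pushforward to $S$ has class $v''$. Then $\mathcal H^1(E)$ surjects onto the one-dimensional sheaf $E''$. For a stable pair, $\mathcal H^1(E)$ is zero-dimensional, so $E$ is not a stable pair.

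Next we construct $K$. Fix a very ample $\mathcal O(1)$ on $S$ and work over $t_0\mathfrak B$. Starting from $\mathcal N_0=F''$, define
$$\mathcal A_i=p_*\mathcal N_i(m_i),\qquad\mathcal N_{i+1}=\ker\big(\mathcal A_i\boxtimes\mathcal O(-m_i)\to\mathcal N_i\big),$$
where $m_i$ is so large that the fibres of $\mathcal N_i$ and $F'$ are $m_i$-regular. Then $p_*\mathcal Hom(F'',F')$ is represented, compatibly with base change, by the complex of vector bundles
$$K^i=\mathcal A_i^\vee\otimes p_*F'(m_i),\qquad i\ge0.$$
This complex is fibrewise exact in degrees $\ge3$. So $K=\ker(K^2\to K^3)$ is a subbundle, and we may replace the complex by $K^0\to K^1\to K$.

Each $\mathcal A_i$ is a linear functor of $F''$. An automorphism as in property 2 therefore acts on the fibre of $K^2$ with eigenvalues inverse to its eigenvalues on $F''$. This proves property 2.

Over $t_0\mathfrak B$, the stack $\mathfrak E$ is open in the total space of $p_*\mathcal Hom(F'',F')[1]$. That total space is the derived zero locus of a section of $K$ on the vector bundle stack $[K^1/K^0]$. Let $\jmath$ be its inclusion. Given $\gamma\in G(\mathfrak E)$, extend it to a class $\bar\gamma$ on the whole zero locus. Then
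$$\lambda_{-1}(K^\vee)\,\bar\gamma=\jmath^*\jmath_*\bar\gamma.$$
By homotopy invariance of G-theory, $\jmath_*\bar\gamma$ is pulled back from $t_0\mathfrak B$. So $\lambda_{-1}(K^\vee)\gamma\in\eta^*G(\mathfrak B)$, which proves property 1. ∎

### 6.3. Finiteness

**Proposition 6.3.** *For each $n$, we have $\mathrm{Fil}_iV_n=0$ for $i\ll0$.*

*Proof.* Choose $m$ such that all sheaves in $U$ are $m$-regular. Then $t_0U=[\mathsf Q/GL_N]$, where the quasi-projective scheme $\mathsf Q$ is the frame bundle of $p_*\mathcal F(m)$.

Let $\mathbb T\subset\mathbb B\subset GL_N$ be the diagonal torus and a Borel subgroup. Write $R(\mathbb T)=\mathbb Q[t_1^{\pm1},\dots,t_N^{\pm1}]$. For a $GL_N$-scheme, define
$$\mathrm{ind}:G^{\mathbb T}\cong G^{\mathbb B}\to G^{GL_N}$$
by pushforward along the flag bundle. It is left inverse to restriction. It commutes with equivariant proper pushforward and with multiplication by $GL_N$-equivariant bundles.

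Let $\mathfrak a\subset R(\mathbb T)$ be the ideal of all $r$ such that $\mathrm{ind}\big(r\,G^{\mathbb T}(\mathsf Q)\big)$ maps to zero in $V_n$. We use the following form of Thomason's localization argument.

$(*)$ *If $g\in\mathbb T$ has no fixed point on a quasi-projective $\mathbb T$-scheme $Z$, then $G^{\mathbb T}(Z)$ is annihilated by some $r\in R(\mathbb T)$ with $r(g)\ne0$.*

To prove $(*)$, use the generic slice theorem [Th, Proposition 4.10] to stratify $Z_{\rm red}$ by finitely many pieces $(\mathbb T/\mathbb T_j)\times Z_j$, with trivial action on $Z_j$. We have $g\notin\mathbb T_j$, so there is a character $\chi_j$ trivial on $\mathbb T_j$ with $\chi_j(g)\neq1$. By the localization sequence, $r=\prod_j(1-\chi_j)$ has the required property.

*Step 1: for each $g\ne1$ there is $r\in\mathfrak a$ with $r(g)\neq0$.*

Let $Z$ be a connected component of the fixed scheme $\mathsf Q^g$. On $Z\times S$, the element $g$ acts semisimply on $\mathcal F$ and fixes $s$. Write $\mathcal F=F'\oplus F''$, where $F'$ is the invariant part and $F''$ is the sum of the other eigensheaves. The section $s$ lies in $F'$.

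Every fibre of $F''$ is nonzero, because $g$ acts nontrivially on $H^0(F(m))=\mathbb C^N$. By purity these fibres are one-dimensional. Let $v''$ be their class, and write $t_0\mathfrak E=[\widetilde{\mathsf Q}/GL_N]$ for the corresponding stack of §6.2.

The splitting lifts $Z\hookrightarrow\mathsf Q$ to a $\mathbb T$-equivariant closed immersion $Z\hookrightarrow\widetilde{\mathsf Q}$. By Lemma 6.2(1), the subspace $\lambda_{-1}(K^\vee)\,G^{\mathbb T}(Z)$ maps to zero in $V_n$ under pushforward followed by $\mathrm{ind}$. The quotient by this subspace is
$$G^{\mathbb T}(Z)\big/\lambda_{-1}(K^\vee)\,G^{\mathbb T}(Z)=G^{\mathbb T}(K|_Z\smallsetminus0).$$
By Lemma 6.2(2), $g$ has no fixed point on $K|_Z\smallsetminus0$. So $(*)$ gives an element $r_Z$ that annihilates this quotient and satisfies $r_Z(g)\ne0$.

Applying $(*)$ to $\mathsf Q\smallsetminus\mathsf Q^g$ gives $r_0$ with $r_0(g)\neq0$ such that $r_0\,G^{\mathbb T}(\mathsf Q)$ lies in the image of $G^{\mathbb T}(\mathsf Q^g)$. Then $r=r_0\prod_Zr_Z$ lies in $\mathfrak a$ and satisfies $r(g)\neq0$.

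*Step 2: passage to a scheme.*

By Step 1 and the Nullstellensatz, there is $k\ge1$ with $(1-t_j)^k\in\mathfrak a$ for all $j$. Consider the finite-dimensional approximation, in the style of Totaro and Edidin–Graham,
$$\mathsf Q_k=\big(\mathsf Q\times(\mathbb A^k\smallsetminus0)^N\big)/\mathbb T.$$
It is a Zariski locally trivial $\mathsf Q$-bundle over $(\mathbb P^{k-1})^N$, hence a scheme. It is smooth over $t_0U$, say of relative dimension $e$. Localization and homotopy invariance give
$$G(\mathsf Q_k)=G^{\mathbb T}(\mathsf Q)\Big/\sum_j(1-t_j)^k\,G^{\mathbb T}(\mathsf Q).$$

Let $\alpha\in\mathrm{Fil}_iG(U)$ with $i+e<0$. By Lemma 6.1(1) and (5), its pullback to $\mathsf Q_k$ vanishes. So its restriction to $\mathbb T$ lies in $\mathfrak a\,G^{\mathbb T}(\mathsf Q)$. Applying $\mathrm{ind}$ shows that $\alpha$ maps to zero in $V_n$. ∎

## 7. Proof of Theorem B

By Proposition 5.1, $[e_1,e_2]=[f_1,f_2]=0$.

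**Degrees.** The stacks $t_0U$ and $t_0U\times S$ have the resolution property, so perfect complexes on them are represented by bounded complexes of vector bundles. Over $t_0U\times S$, each of $\mathbb P(\mathcal J)$ and $\mathbb P(\mathcal G)$ is therefore a derived zero locus in a projective bundle.

By Lemma 6.1, the pullbacks $\pi_-^*$ and $\pi_+^*$ have degrees $1$ and $0$, and both pushforwards have degree $0$. Tensoring with a line bundle has degree $0$, and multiplication by $[\mathcal O_H]=1-\mathcal O(-H)$ has degree $-1$. Hence
$$\deg e_1=1,\qquad\deg e_2=0,\qquad\deg f_1=-1,\qquad\deg f_2=0.$$
Let $\bar e_i,\bar f_i$ be the induced homogeneous operators on $\operatorname{gr}V$.

**Commutators.** By Theorem A, on all of $V$,
$$[\mu^+_{A,0},\mu^-_{B,0}]=\text{multiplication by }-p_*(A\cdot B\cdot\omega\cdot\mathcal F^\vee).$$
There are three cases.

If $A\cdot B=[\mathcal O_H]$, this class has rank $d=H\cdot\beta>0$. By Lemma 6.1(2),
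$$[\bar e_1,\bar f_1]=[\bar e_2,\bar f_2]=d.$$

If $A=B=\mathcal O_S$, the multiplication has degree $0$, while $[\bar e_1,\bar f_2]$ is homogeneous of degree $1$. So $[\bar e_1,\bar f_2]=0$.

If $A=B=\mathcal O_H$, write $[\mathcal O_H]^2\omega=\sum_j n_j[\mathcal O_{y_j}]$ for points $y_j\in S$. The class is then $-\sum_j n_j\,\mathcal F^\vee|_{M\times y_j}$. It has rank zero and determinant
$$\lambda=\bigotimes_j\big(\det\mathcal F|_{M\times y_j}\big)^{n_j}.$$
By Lemma 6.1(2), $c:=[\bar e_2,\bar f_1]$ is the operator of degree $-1$ induced by $\lambda-1$. By (5), $\pi_+^*\lambda\simeq\pi_-^*\lambda$. So $c$ commutes with all four operators $\bar e_i,\bar f_i$.

**The Weyl algebra on $\operatorname{gr}V$.** Put
$$\partial_2=-\bar f_2/d,\qquad\partial_1=-(\bar f_1+c\,\partial_2)/d.$$
The relations above give
$$[\partial_i,\bar e_j]=\delta_{ij},\qquad[\partial_1,\partial_2]=[\bar e_1,\bar e_2]=0.$$

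Since $P_n(X,\beta)$ is empty for $n\ll0$, we have $V_n=0$ for $n\ll0$. So the $\partial_i$ are locally nilpotent. As in [R], we use the standard fact that a Weyl algebra module with locally nilpotent $\partial_i$ is freely generated, over the polynomial ring in the $\bar e_i$, by the common kernel of the $\partial_i$. Thus
$$\operatorname{gr}V=\mathbb Q[\bar e_1,\bar e_2]\otimes\overline W,\qquad \overline W=\ker\partial_1\cap\ker\partial_2=\ker\bar f_1\cap\ker\bar f_2.\tag{12}$$

**Lifting to $V$.** Consider the Koszul complex of the commuting operators $f_1,f_2$,
$$V_n\to V_{n-1}^{\oplus2}\to V_{n-2}.$$
Shift the filtrations of its terms according to the degrees of $f_1$ and $f_2$. By Proposition 6.3, this is a finitely filtered complex.

Its associated graded complex is the Koszul complex of $\bar f_1,\bar f_2$. The pairs $(\bar f_1,\bar f_2)$ and $(\partial_1,\partial_2)$ differ by an invertible matrix with central entries, so their Koszul complexes are isomorphic. By (12) and the polynomial Poincaré lemma, the cohomology is concentrated in the first term. The spectral sequence of the filtration therefore degenerates, and $\operatorname{gr}W=\overline W$.

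Now give $\mathbb Q[e_1,e_2]\otimes W$ the filtration in which $e_1$ and $e_2$ have degrees $1$ and $0$. The action map to $V$ is filtered, and by (12) it is an isomorphism on associated graded spaces. For each $n$ both filtrations are finite, so the action map is an isomorphism.

Finally, the partial derivatives in the first tensor factor extend $e_1,e_2$ to an action of the Weyl algebra on $V$. ∎
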